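\documentclass[10pt]{amsart}
\usepackage{amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathcal R}
\newcommand{\Lift}{\operatorname{Lift}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}

\begin{document}
\title[Shimura lift of the unitary dual]{The Shimura lift of the unitary dual of complex classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the genuine lift of every irreducible unitary representation of $\Sp_{2n}(\C)$ to $\Spin_{2n+1}(\C)$, and of $\SO_{2n}(\C)$ to $\Spin_{2n}(\C)$. We give necessary and sufficient conditions for the lift to be nonzero and for it to be unitary. Up to sign, a nonzero lift is an irreducible unitary representation, or a sum of two that are outer conjugate, or not a representation at all. Tsai, Wong and Zhang had determined the lift of the special unipotent representations whose orbits have all columns divisible by $4$.
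\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a reductive group over a local field. A Shimura lift carries stable virtual characters of $G$ to genuine virtual characters of a covering group $\widetilde{G'}$. Its definition is an identity of characters, which gives no control of invariant Hermitian forms. One would therefore like to know which unitary representations have a unitary lift.

For general linear groups the subject goes back to Kazhdan and Patterson \cite{KP}, and the question was answered by Tadi\'c \cite{T96} over $\C$ and by Adams and Huang \cite{AH97} over $\mathbb R$. There, an irreducible unitary representation lifts to zero or, up to sign, to an irreducible unitary representation. Lifts for other real groups were constructed by Adams \cite{A98}, Renard \cite{R98}, and Adams and Herb \cite{AH10}. Results on unitarity for these groups concern particular families, such as spherical complementary series \cite{ABPTV} and the trivial representation \cite{Ts}.

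Tsai, Wong and Zhang \cite{TWZ} recently defined the lift for
\[
(G,\widetilde{G'})=(\Sp_{2n}(\C),\Spin_{2n+1}(\C))\quad\text{and}\quad(\SO_{2n}(\C),\Spin_{2n}(\C)).
\]
Their main theorem concerns a special orbit with quasi-distinguished dual and all columns divisible by $4$. Its special unipotent representations lift to the genuine unipotent representations of Brega \cite{Br} and Barbasch \cite{B17}, which are unitary. They also observed a special unipotent representation of $\SO_{16}(\C)$ whose lift is not unitary.

\medskip
In this paper we answer the question on the whole unitary dual of these two groups (Theorem \ref{main}). Unitarity of a nonzero lift depends only on the part of the Langlands parameter with integer coordinates. This part always comes from an Arthur parameter, whose odd unipotent Jordan blocks are naturally grouped in pairs $d\geq d'$. Unitarity fails exactly when some pair has $d\equiv3\pmod4$ and $d>4j>d'$, while the character $(\det/|\det|)^{\pm1}$ of $\GL_{4j}(\C)$ is absent from the inducing data. The lift then has coefficients of both signs. In particular, unitary induction can turn a non-unitary lift into a unitary one.

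To use the lift we need the characters of all unitary representations, including those at the ends of complementary series. Theorem \ref{structure} expresses them as products of explicit determinantal expressions and cluster variables of type $A$. It is only a necessary condition for unitarity, and it overlaps with Barbasch's classification \cite{B89}. We prove it directly. The proof combines Barbasch's bottom layer $K$-types with Tadi\'c's device \cite{T93} of inducing an unknown unitary representation together with known ones.

\medskip
Section 2 writes characters as polynomials and recalls the results we use. Section 3 lifts each kind of factor and states the main theorem. Section 4 proves the structure theorem and then decides unitarity of the lift by means of Weyl group representations.

\section{Preliminaries}
\subsection{A ring of characters}
We call $\Sp_{2n}(\C)$ type $C$ and $\SO_{2n}(\C)$ type $D$. Let $X(\lambda_L;\lambda_R)$ be a principal series, and let $J(\lambda_L;\lambda_R)$ be its constituent containing the $K$-type of extremal weight $\lambda_L-\lambda_R$. Each family, taken modulo the Weyl group $W$, is a basis of the Grothendieck group.

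Let $\R$ (resp.\ $\widetilde\R$) be the polynomial ring over $\mathbb Q$ in variables $x_{a,b}=x_{-a,-b}$, where $a,b\in\C$ and $a-b\in\Z$ (resp.\ $\frac12+\Z$). We represent $X(\lambda_L;\lambda_R)$ by the monomial $m=\prod_ix_{\lambda_{L,i},\lambda_{R,i}}$, using $\R$ for $G$ and $\widetilde\R$ for genuine representations of $\widetilde{G'}$. In type $C$ nothing is lost. In type $D$ this identifies $\pi$ with its outer twist $\pi^\vee$; we undo this at the end of Section \ref{final}.

Parabolic induction becomes multiplication, and the Hermitian dual is $x_{a,b}^h=x_{-\bar b,-\bar a}$. By \cite[Proposition 3.1]{TWZ}, which may be taken as the definition,
\[
\Lift X(\lambda_L;\lambda_R)=\begin{cases}X(\lambda_L/2;\lambda_R/2)&\lambda_L-\lambda_R\in(2\Z+1)^n,\\0&\text{otherwise.}\end{cases}
\]
Thus $\Lift:\R\to\widetilde\R$ is a ring homomorphism.

For a monomial $m=\prod x_{a_i,b_i}$ put $|m|=\sum(a_i-b_i)^2$. The irreducible character $J(m)$ is $m$ plus a combination of monomials $m'$ with $|m'|\geq|m|+2$. We call $m$ its \emph{leading monomial}. The \emph{class} of $x_{a,b}$ is $\pm a+\Z$. Irreducible characters depend only on the integral Weyl group and the singular roots \cite{So}. Hence, if $m=\prod_cm_c$ is the factorization by classes,
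\begin{equation}\label{classes}
J(m)=\prod_cJ(m_c).
\end{equation}
For the same reason, the irreducible characters in a class with $2a\notin\Z$ are those of general linear groups, and those of $\R$ in the class $\frac12+\Z$ are the same in types $C$ and $D$.

\subsection{General linear groups}\label{gl}
With $\rho_i=\frac{k+1}2-i$, the character $(\det/|\det|)^\mu|\det|^{2s}$ of $\GL_k(\C)$ or of its double cover is
\[
[k,\mu,s]=\det\big(x_{s+\mu/2+\rho_i,\ s-\mu/2+\rho_j}\big)_{1\leq i,j\leq k}.
\]
In our rings $[k,\mu,s]=[k,-\mu,-s]$. A \emph{Stein series} is $[k,\mu,s][k,\mu,-\bar s]$ with $0<|\operatorname{Re}s|<\frac12$. A \emph{unitary product} is a product of unitary characters and Stein series. By \cite{V86}, the unitary products are exactly the irreducible unitary representations of general linear groups. Consequently \emph{any product of characters with $|\operatorname{Re}s|<\frac12$ is irreducible for the general linear group}, because its product with its Hermitian dual is.

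\subsection{Unipotent representations}
Put $x^\pm_{a,b}=x_{a,b}\pm x_{a,-b}$. For $d\geq0$ let $P_d^\pm=\det(x^\pm_{a,b})$, where $a,b$ run over the positive numbers among $\frac{d-1}2,\frac{d-3}2,\dots$. There is one exception: for $P_d^+$ with $d$ odd, we include the index $0$ and divide by $2$. Put
\[
\langle d,d'\rangle_\epsilon=\tfrac12\big(P_d^-P_{d'}^++\epsilon P_d^+P_{d'}^-\big),\qquad\epsilon=\pm1.
\]
A \emph{datum} is a partition with its parts paired as below and a sign $\epsilon_i$ on each pair. Pairs of equal parts carry the sign $+$. An \emph{odd datum} $\dd=(d_1\geq d_2\geq\cdots)$ has odd parts, and
\[
X(\dd)=\begin{cases}\prod_{i=1}^q\langle d_{2i-1},d_{2i}\rangle_{\epsilon_i}\cdot P^-_{d_{2q+1}}&\text{in type }C,\\[2pt]
P^+_{d_1}\cdot\prod_{i=1}^q\langle d_{2i},d_{2i+1}\rangle_{\epsilon_i}\cdot P^-_{d_{2q+2}}&\text{in type }D.\end{cases}
\]
In type $D$ we also allow $\dd=\emptyset$, with $X(\emptyset)=1$. An \emph{even datum} $\ee=(e_1\geq\dots\geq e_{2q}\geq0)$ has even parts, and $X(\ee)=\prod_i\langle e_{2i-1},e_{2i}\rangle_{\epsilon_i}$.

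Given a monomial and $a>0$, let $N(a)$ be the exponent of $x_{a,a}$. Let $N(0)$ be twice the exponent of $x_{0,0}$, plus $1$ in type $C$. Put
\[
n_d=N\big(\tfrac{d-1}2\big)-N\big(\tfrac{d+1}2\big)\qquad(d\geq1).
\]

\begin{theorem}[Barbasch--Vogan, Barbasch, M\oe glin--Renard]\label{unip}
Let $X$ be $X(\dd)$ or $X(\ee)$.
\begin{itemize}
\item[(a)] Up to sign, $X$ is irreducible. So is its product with any number of characters $[k,\mu,0]$ of the same class with $\mu\neq0$.
\item[(b)] If all signs are $+$, then $X$ is spherical, and $n_d$ is the multiplicity of $d$ in the datum, for $d$ of the relevant parity. Changing the sign of a pair $d>d'$ lowers $n_{d'+2}$ and (if $d'>0$) $n_{d'}$ by one. It also multiplies the nonspherical part of the leading monomial by that of $[d'+1,1,0]$.
\end{itemize}
\end{theorem}

The $X(\dd)$ are the special unipotent representations whose dual orbit has Jordan blocks $\dd$. Expanding the product gives the formula of \cite[Theorem III]{BV85}, in the form of \cite[Section 2]{TWZ}. The $X(\ee)$ are their metaplectic counterparts \cite{B89,MG}. For irreducibility of the induced modules see \cite[Section 14]{B89} and \cite[Sections 6 and 11]{MR}; the latter includes the metaplectic case. The parameters in (b) are listed in \cite[Section 2]{B17}.

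\subsection{Cluster variables}\label{cluster}
Fix $0<t<\frac12$ and consider the matrix $(x_{a,b})_{a,b\in t+\Z}$. For each $(k,\mu)$, exactly one of its minors $[k,\mu,s]$ has $|s|<\frac12$, and exactly one has $\frac12<|s|<1$. Call them $T_{k,\mu}$ and $T'_{k,\mu}$, and put $T_{0,\mu}=1$. Then $T_{k,\mu}^h=T_{k,-\mu}$, and the Desnanot--Jacobi identity reads
\begin{equation}\label{exchange}
T_{k,\mu}T'_{k,\mu}=T_{k+1,\mu}T_{k-1,\mu}+T_{k,\mu+1}T_{k,\mu-1}.
\end{equation}
Restrict $a,b$ to the $r$ elements of $t+\Z$ nearest to $0$, with $r$ large and even. The $T_{k,\mu}$ in this window form a seed of the standard cluster structure on $r\times r$ matrices, with exchange relations \eqref{exchange} \cite{FZ99,BFZ}. The irreducible characters form the dual canonical basis \cite{Sk}, which contains all cluster monomials \cite{KKKO}. So \emph{cluster monomials are irreducible characters}.

Now freeze all variables except $T_{1,0},\dots,T_{r-1,0}$. We obtain a cluster algebra of type $A_{r-1}$, similar to those of Hernandez and Leclerc \cite{HL}. Its mutable cluster variables $z_{ij}=z_{ij}(t)$ correspond to the diagonals of a polygon with vertices $-\frac r2,\dots,\frac r2+1$. The variable $T_{k,0}$ is the diagonal $(-\lfloor k/2\rfloor,\lceil k/2\rceil+1)$, and its flip $T'_{k,0}$ has the same length $j-i=k+1$. The $z_{ij}$ do not depend on $r$. For example, $z_{1,3}=T'_{1,0}T'_{2,0}-T_{3,0}$.

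\section{Lifting of Unitary Representations}
\subsection{Lift of characters of $\GL_k(\C)$}
\begin{proposition}\label{liftgl}
Up to sign,
\[
\Lift[k,\mu,s]=\begin{cases}
[m+1,\frac\mu2,\frac s2]\,[m,\frac\mu2,\frac s2]&k=2m+1,\ \mu\text{ odd},\\[2pt]
[m,\frac\mu2,\frac s2+\frac14]\,[m,\frac\mu2,\frac s2-\frac14]&k=2m,\ \mu\text{ odd},\\[2pt]
[m,\frac{\mu+1}2,\frac s2]\,[m,\frac{\mu-1}2,\frac s2]&k=2m,\ \mu\text{ even},\\[2pt]
0&k\text{ odd},\ \mu\text{ even}.\end{cases}
\]
In particular a unitary product lifts to zero or, up to sign, to a unitary product.
\end{proposition}
\begin{proof}
The entry $(i,j)$ survives exactly when $\mu+j-i$ is odd. Sort the rows and columns by parity. The matrix becomes block diagonal for odd $\mu$ and block antidiagonal for even $\mu$. In the last case the blocks are not square. In the other cases they are the displayed minors.
\end{proof}
The trivial character is treated in \cite[Proposition 3.3]{TWZ}. Note that the lift never vanishes for odd $\mu$, contrary to a statement in the proof of \cite[Theorem 3.4]{TWZ}.

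\subsection{Lift of unipotent representations}
Define elements of $\widetilde\R$ by
\[
\sB_r=\det\big(x^-_{i,j-1/2}\big)_{1\leq i,j\leq r},\qquad\sD_r=\tfrac12\det\big(x^+_{i-1,j-1/2}\big)_{1\leq i,j\leq r}.
\]
For an odd datum $\dd$, let $g(\dd)$ be the product of one factor $\sB_r$ for each part $4r+1$ and one factor $\sD_r$ for each part $4r-1$. Call $\dd$ \emph{liftable} if it is empty or satisfies the following conditions modulo $4$: paired parts are incongruent, the last part is $1$, and in type $D$ the first part is $3$. Put $c(\dd)=2$ if $G$ has type $D$ and $\dd\neq\emptyset$, and $c(\dd)=1$ otherwise.

\begin{proposition}\label{liftunip}
\textup{(a)} $\Lift X(\dd)=\pm c(\dd)\,g(\dd)g(\dd)^h$ if $\dd$ is liftable, and it is zero otherwise.

\textup{(b)} $\Lift X(\ee)=\pm\prod_i[\frac{e_i}2,\frac12,0]$ if every pair $(e,e')$ has sign $(-1)^{(e-e')/2}$, and it is zero otherwise.
\end{proposition}
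\begin{proof}
Sorting indices by parity as above gives
\[
\Lift P^-_{4r+1}=\pm\sB_r\sB_r^h,\qquad\Lift P^+_{4r-1}=\pm2\sD_r\sD_r^h,\qquad\Lift P^+_{4r+1}=\Lift P^-_{4r-1}=0.
\]
This proves (a). For (b), let $I$ consist of those of $\pm\frac12,\dots,\pm(r-\frac12)$ that lie in $\frac12+2\Z$. Since $x^\eta_{-a,b}=x^\eta_{a,-b}=\eta x^\eta_{a,b}$, we have $P^\eta_{2r}=\eta^r\det(x^\eta_{a,-b})_{a,b\in I}$. For $a,b\in I$ the sum $a+b$ is odd and $a-b$ is even. Hence $\Lift P^\eta_{2r}=\eta^r\det(x_{a/2,-b/2})_{a,b\in I}$. The last determinant is $\pm[r,\frac12,0]$ and does not depend on $\eta$. Substitute this into $\langle e,e'\rangle_\epsilon$.
\end{proof}

\subsection{Lift of cluster variables}
\begin{proposition}\label{liftz}
If $j-i$ is even, then $\Lift z_{ij}=0$. If $j-i$ is odd, then $\pm\Lift z_{ij}$ is a product of Stein series with exponents $s\neq\pm\frac14$.
\end{proposition}
\begin{proof}
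Put $f_k=T_{k,1}T_{k,-1}$. By Proposition \ref{liftgl}, the $f_k$ and $T_{r,0}$ lift to nonzero products of the stated kind. Define $b_1=1$ and $b_{k+1}=f_k/b_k$. Label the sides $(0,1)$ and $(-\frac r2,\frac r2+1)$ of the polygon by $T_{0,0}$ and $T_{r,0}$. Label by $b_k$ the third side of the triangle containing $T_{k-1,0}$ and $T_{k,0}$. Then \eqref{exchange} for $\mu=0$ is Ptolemy's relation.

Extend these labels to a solution $(p_{ij})$ of all the Pl\"ucker relations. By the separation formula \cite[Theorem 3.7]{FZ07}, $p_{ij}/z_{ij}$ is a Laurent monomial in the $f_k$ and $T_{r,0}$. So $\tilde p_{ij}=\Lift p_{ij}$ is defined in the fraction field of $\widetilde\R$, and $\tilde p_{ij}=\det(v_i,v_j)$ for some vectors $v_i$ in a plane. These vectors are nonzero because $\tilde p_{i,i+1}\neq0$.

For odd $k$, both $T_{k,0}$ and $T'_{k,0}$ lift to zero. Their diagonals $(0,2),(-1,1),(-1,3),(-2,2),\dots$ connect all vertices of equal parity. Hence $v_i$ and $v_j$ are parallel when $j-i$ is even. When $j-i$ is odd, it follows that
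\[
\tilde p_{ij}=\pm\frac{\tilde p_{i,i+1}\,\tilde p_{i+2,i+3}\cdots\tilde p_{j-1,j}}{\tilde p_{i+1,i+2}\cdots\tilde p_{j-2,j-1}}.
\]
Thus the polynomial $\pm\Lift z_{ij}$ is a Laurent monomial in Stein series of the stated kind. Their factors are determinants of distinct variables, hence primes, so no exponent is negative.
\end{proof}

\subsection{Main Theorem}
The three kinds of factors above account for the whole unitary dual. The following is proved in Section \ref{secstructure}.

\begin{theorem}\label{structure}
Every irreducible unitary representation $\pi$ of $G$ can be written in $\R$ as
\begin{equation}\label{form}
\pi=\pm\,\tau\cdot Z\cdot X(\dd)\cdot X(\ee).
\end{equation}
Here $\tau$ is a unitary product, $Z$ is a product of variables $z_{ij}(t)$, $\dd$ is an odd datum, and $\ee$ is an even datum.
\end{theorem}

Call a pair $(d,d')$ of a liftable datum \emph{reversed} if its larger part $d$ is $3$ modulo $4$. Let $\dd^\circ$ be obtained from $\dd$ by deleting the reversed pairs, and put $\widetilde\pi(\dd^\circ)=g(\dd^\circ)g(\dd^\circ)^h$. This is a genuine unipotent representation (Lemma \ref{special}).

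\begin{theorem}\label{main}
Let $\pi$ be an irreducible unitary representation of $\Sp_{2n}(\C)$ or $\SO_{2n}(\C)$, written in any way in the form \eqref{form}.

\textup{(a)} $\Lift\pi\neq0$ if and only if all of the following hold:
\begin{itemize}
\item $\tau$ has no factor $[k,\mu,s]$ with $k$ odd and $\mu$ even;
\item every factor $z_{ij}(t)$ of $Z$ has $j-i$ odd;
\item $\dd$ is liftable;
\item every pair $(e,e')$ of $\ee$ has sign $(-1)^{(e-e')/2}$.
\end{itemize}
Assume that $\Lift\pi\ne0$, and consider the condition
\begin{itemize}
\item[(U)] whenever $d>4j>d'$ for a reversed pair $(d,d')$ of $\dd$ and an integer $j$, the character $[4j,\pm1,0]$ is a factor of $\tau$.
\end{itemize}

\textup{(b)} If \textup{(U)} holds, then
\[
\pm\Lift\pi=\begin{cases}\Pi&\text{if }c(\dd)=1,\\ \Pi\oplus\Pi^\vee&\text{if }c(\dd)=2,\end{cases}
\]
where $\Pi$ is irreducible and unitary. It is induced from a unitary product and $\widetilde\pi(\dd^\circ)$.

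\textup{(c)} If \textup{(U)} fails, then $\Lift\pi$ has irreducible constituents with coefficients of both signs. It also has a constituent which is not Hermitian.
\end{theorem}

The main theorem of \cite{TWZ} is the case $\pi=X(\dd)$ with $\dd=\dd^\circ$.

\begin{corollary}
\textup{(a)} Let $\pi$ be special unipotent, and let $\dd$ consist of the odd Jordan blocks of its dual orbit. Then $\Lift\pi\neq0$ if and only if $\dd$ is liftable. In that case the lift is unitary up to sign if and only if every reversed pair has the form $(d,d-2)$.

\textup{(b)} The lift of every irreducible unitary representation is zero or unitary up to sign if and only if $n\leq3$ for $\Sp_{2n}(\C)$, and $n\leq7$ for $\SO_{2n}(\C)$.
\end{corollary}
\begin{proof}
In (a), $\pi$ is induced from $X(\dd)$ and characters $[k,0,0]$ with $k$ even \cite{MR}. So (U) says that no multiple of $4$ lies inside a reversed pair. For (b), the smallest data that can violate (U) are $(7,1,1)$ in type $C$ and $(7,7,1,1)$ in type $D$. Inducing with copies of $[1,1,0]$ gives examples in all higher ranks.
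\end{proof}

\begin{example}
The datum $(7,7,1,1)$ is the example of \cite[Remark 3.12]{TWZ}. For $\dd=(7,1,1)$ and $G=\Sp_8(\C)$, the lift of $X(\dd)$ is $\pm\sD_2\sD_2^h$, and
\[
\sD_2=[2,-\tfrac12,\tfrac34]-[2,\tfrac32,-\tfrac14].
\]
This lift is not a representation. In contrast, the representation $[4,1,0]\cdot X(\dd)$ of $\Sp_{16}(\C)$ satisfies \textup{(U)}. Its lift is induced from the Stein series $[k,\frac12,\frac14][k,\frac12,-\frac14]$ with $k=3$ and $k=1$.
\end{example}

\section{Proof of Main Theorem}
\subsection{Unitary characters: a structure theorem}\label{secstructure}
By reduction to real infinitesimal character \cite[Proposition 2.5]{B89}, it suffices to prove Theorem \ref{structure} for unitary $\pi=J(m)$ with real indices. Let $\pi^\circ=J(\nu;\nu)$, with $\nu=(\nu_1,\dots,\nu_p)$, be the spherical representation given by the factors $x_{a,a}$ of $m$. We use the following standard consequence of the theory of bottom layer $K$-types. See \cite[Section 2.7]{B89} and \cite[Section 12]{V86}, or the summaries in \cite[Section 3]{BDW} and \cite[Section 3]{WZ}.

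\begin{lemma}[Barbasch, Vogan]\label{bottom}
\textup{(a)} The product of the factors $x_{a,b}$ of $m$ with $a\neq b$ is the leading monomial of a unitary product.

\textup{(b)} $\pi^\circ$ has an invariant Hermitian form which is positive on the $K$-types occurring in $\bigwedge\C^{2p}$.
\end{lemma}

\begin{lemma}\label{pole}
For every $d\geq1$ we have $n_d\geq-1$. Suppose $n_d=-1$. Then $d\geq2$, and $N(\frac{d+1}2)$ is even if $G$ has type $D$ and $d$ is odd, and is odd otherwise.
\end{lemma}
\begin{proof}
We compute some matrix coefficients of a unitary intertwining operator. The calculation is of the kind used for open spin chains \cite{Skl}.

For a representation $Y$ of the group of rank $p$, put $\mathcal H(Y)=\operatorname{Hom}_K(\bigwedge\C^{2p},Y)$. For a spherical principal series this is identified with the zero weight space of $\bigwedge\C^{2p}$. That space is spanned by the square-free monomials in $\omega_1,\dots,\omega_p$, where $\omega_i$ is the wedge of the $i$th pair of opposite weight vectors. Each root subgroup $\mathrm{SU}(2)$ acts on $\bigwedge\C^{2p}$ with spin at most $1$. So the normalized intertwining operator for the transposition $\sigma$ of adjacent coordinates $a,b$ is
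\[
\frac{1+(a-b)\sigma}{1+a-b}.
\]
The sign change of the last coordinate acts by $\omega_p\mapsto\eta\omega_p$. Here $\eta=1$ in type $C$, and $\eta=-1$ in type $D$, where it is an outer automorphism.

Put $u_j=s+\frac{d+1}2-j$ for $0\leq j\leq d$, and embed $[d,0,s]$ in the principal series with coordinates $(u_d,\dots,u_1)$. Then
\[
\mathcal H([d,0,s]\rtimes Y)=\bigoplus_{j=0}^d\mathsf e_j\otimes\mathcal H(Y),
\]
where $\mathsf e_j$ is the elementary symmetric polynomial in the first $d$ variables. Let $A(s)$ be the normalized operator from $[d,0,s]\rtimes\pi^\circ$ to $[d,0,-s]\rtimes\pi^\circ$, or to its outer twist. Let $\phi_j(s)$ be the coefficient of $\mathsf e_j\otimes1$ in $A(s)(\mathsf e_j\otimes1)$.

For nonzero imaginary $s$, both modules are irreducible by \eqref{classes}. Their induced forms are positive on $\mathcal H$ by Lemma \ref{bottom}(b). Hence $A(s)$ is an isometry and $|\phi_j(s)|\leq1$. It follows that \emph{the rational functions $\phi_j$ are regular at $s=0$}.

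By functoriality we may compute $\phi=(\phi_j)$ with $X(\nu;\nu)$ in place of $\pi^\circ$. Moving a coordinate $c$, with its variable $\omega$, from the right of $[d,0,s]$ to the left is a product of $d$ simple operators. On symmetric polynomials, induction on $d$ reduces this product to $R=(u_d-c+\sum_l\sigma_l)/(u_0-c)$, where $\sigma_l$ exchanges $\omega_l$ and $\omega$. Thus
\begin{equation}\label{R}
(u_0-c)R\mathsf e_j=(u_j-c)\mathsf e_j+(d+1-j)\mathsf e_{j-1}\omega,\qquad(u_0-c)R(\mathsf e_{j-1}\omega)\equiv j\mathsf e_j\pmod\omega.
\end{equation}
Moving $c$ back across $[d,0,-s]$ gives the same formulas with $-c$. So adjoining $c$ to $\nu$ multiplies $\phi$ by $(B-c^2)/(u_0^2-c^2)$, where
\[
(B\phi)_j=u_j^2\phi_j+j(d+1-j)\phi_{j-1}.
\]
Put $Q(x)=\prod_i(x-\nu_i^2)$, and let $\phi^0$ be the value of $\phi$ for $p=0$. Then
\begin{equation}\label{QB}
\phi=Q(B)\phi^0/Q(u_0^2).
\end{equation}

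To find $\phi^0$, change the sign of $u_1$, move $-u_1$ to the left, and repeat with $(u_d,\dots,u_2)$. By \eqref{R}, for $j<d$ the first step contributes the factor $(2u_1-j+\eta j)/2u_1$. Also $\phi_d^0=\eta^d$. By induction,
\[
\phi_j^0=1\ \text{ in type }C,\qquad\phi^0_j=\prod_{l=1}^j\frac{d+1-2l-2s}{d+1-2l+2s}\ \text{ in type }D.
\]

The linear forms
\[
\ell(\phi)=\phi_0-\Big(1+\frac{2s}d\Big)\phi_1,\qquad\ell'(\phi)=\sum_{j=0}^d(-1)^j\binom{2s+1}j\phi_j
\]
satisfy $\ell B=u_1^2\ell$ and $\ell'B=u_d^2\ell'$, and they coincide at $s=0$. We have
\[
\ell(\phi^0)=-\frac{2s}d\ \text{ in type }C,\qquad\ell(\phi^0)=\frac{2s(d+1+2s)}{d(d-1+2s)}\ \text{ in type }D.
\]
By \eqref{QB}, $\ell(\phi)=\ell(\phi^0)Q(u_1^2)/Q(u_0^2)$. Its order at $s=0$ is $n_d+1$ if $d\geq2$, and $n_1$ if $d=1$. Regularity gives $n_d\geq-1$ and $n_1\geq0$.

Suppose $n_d=-1$. Then $\ell(\phi)$ and $\ell'(\phi)$ have the same nonzero value at $0$. Since $u_d(s)=-u_1(-s)$, this gives
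\[
\lim_{s\to0}\ell'(\phi^0)/\ell(\phi^0)=(-1)^{N((d-1)/2)}.
\]
On the other hand, expanding the binomial coefficients and using $\phi_1^0(0)=1$,
\[
\ell'(\phi^0)-\ell(\phi^0)=2s\sum_{j=2}^d\frac{\phi_j^0(0)-1}{j(j-1)}+O(s^2).
\]
In type $C$, or if $d$ is even, all $\phi^0_j(0)$ equal $1$ and the limit is $1$. In type $D$ with $d$ odd, $\phi_j^0(0)$ is $1$ for $j<\frac{d+1}2$ and $-1$ otherwise. The right side is then $-4s\frac{d+1}{d(d-1)}+O(s^2)$, so the limit is $-1$. The stated parities follow from $N(\frac{d+1}2)=N(\frac{d-1}2)+1$.
\end{proof}

\begin{lemma}\label{descend}
If $n_d=-1$, then $[d-1,1,0]$ is a factor of the unitary product in Lemma \ref{bottom}\textup{(a)}.
\end{lemma}
\begin{proof}
Put $a=\frac{d+1}2\geq\frac32$ and $y=x_{a,a-1}x_{a-1,a}/(x_{a,a}x_{a-1,a-1})$. We claim that for any monomial $m$ with real indices, the coefficient of $my$ in $J(m)$ is $-k$, where $k=\min(N(a),N(a-1))$.

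Consider the irreducible spherical representation of the general linear group given by the factors $x_{a,a}$ and $x_{a-1,a-1}$ of $m$. By Section \ref{gl}, applied after a twist, it is the product of $[2,0,a-\frac12]^k$ and characters of $\GL_1$. Let $I$ be its product with the remaining factors of $m$. The coefficient of $my$ in $I$ is $-k$. Since $|my|=|m|+2$, it suffices to show that $J(my)$ does not occur in $I$.

The long intertwining operator has image $J(m)$. Factor it as $A_3A_2A_1$, where $A_2$ moves the coordinates $(a-1,a-1)$ past the coordinates $(a,a)$ and has image $I$. Then $A_1$ and $A_3$ are products of rank one operators for other roots $\alpha$. The kernel and cokernel of such an operator are zero or have the character of $X(\lambda_L;s_\alpha\lambda_R)$. The latter is a monomial $m'\neq my$ with $|m'|\geq|my|$, so it does not contain $J(my)$. Hence $J(my)$ has the same multiplicity in $I$ as in $J(m)$. This proves the claim.

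Now let $m_0$ be the leading monomial of $[d,0,0]$, and put $N'=N(a-1)$, so that $N(a)=N'+1$. The coefficient of $m_0my$ is $-N'$ in $[d,0,0]\cdot\pi$, and it is $-(N'+1)$ in $J(m_0m)$. So $J(m_0my)$ occurs in the unitary representation $[d,0,0]\rtimes\pi$, and Lemma \ref{bottom}(a) applies to it. The numerator of $y$ is the quotient of the leading monomials of $[d+1,1,0]$ and $[d-1,1,0]$. The leading monomials of the characters $[k,1,0]$ are multiplicatively independent, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By \eqref{classes} we treat one class at a time.

\emph{The classes $\Z$ and $\frac12+\Z$.} In these classes the unitary product of Lemma \ref{bottom}(a) consists of characters $[k,\mu,0]$ with $\mu\neq0$. Form a partition with $n_d$ parts $d$ whenever $n_d\geq0$, and with one additional part $d-2$ whenever $n_d=-1$. Let $\dd$ and $\ee$ be its odd and even parts, appending $0$ to $\ee$ if necessary. The number of odd parts has the parity of $N(0)$, as an odd datum requires.

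If $n_d=-1$, the number of parts $\geq d$ with the parity of $d$ is $N(\frac{d+1}2)>0$ plus a nonnegative even number. By Lemma \ref{pole}, the part $d-2$ following them is the smaller member of a pair. Give these pairs the sign $-$, and all others the sign $+$. For each such $d$ remove one factor $[d-1,1,0]$ from the unitary product, as Lemma \ref{descend} allows. By Theorem \ref{unip}, the product of the remaining characters with $X(\dd)X(\ee)$ is irreducible up to sign and has the required leading monomial.

\emph{The class $\pm t+\Z$, for $0<t<\frac12$.} Let $L$ be the factor of $\pi$ in this class, and choose a window containing its variables. By the Laurent phenomenon, $L$ is a Laurent polynomial in the $T_{k,\mu}$. Choose a product $M$ of Stein series $T_{k,\mu}T_{k,-\mu}$ which clears the denominators. The monomials of $ML$ in the $T_{k,\mu}$ are distinct irreducible characters. They are Hermitian, because $M\rtimes\pi$ is unitary. So $L$ has degree zero for the grading in which the degrees $\deg T_{k,\mu}=-\deg T_{k,-\mu}$, for $\mu>0$, are independent and $\deg T_{k,0}=0$.

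Suppose that some $T_{k,\mu}$ with $\mu\neq0$ occurs in $L$ with a negative exponent. It is then mutable in the matrix seed. Since $L$ is also a Laurent polynomial in the mutated seed, the coefficient of that power is divisible by the right side of \eqref{exchange}. This is impossible, because the coefficient is homogeneous and the binomial is not. Thus no frozen variable of the type $A$ algebra occurs in $L$ with a negative exponent.

The element $L$ lies in the upper cluster algebra of type $A_{r-1}$. This equals the cluster algebra \cite{BFZ}, and is spanned by cluster monomials. So $L=\sum c_{F,Z}FZ$, where $F$ is a Laurent monomial in the frozen variables and $Z$ is a cluster monomial in the $z_{ij}$. After clearing denominators, the left side is a representation and the terms on the right are distinct irreducibles. Hence $c_{F,Z}\geq0$.

For the same reason, each $Z$ has a Laurent expansion in the $T_{k,\mu}$ with nonnegative coefficients. No frozen variable divides all of its terms, since cluster variables are pairwise non-associate irreducible polynomials \cite{GLS}. There is therefore no cancellation, and a negative exponent in some $F$ would give one in $L$. So every $FZ$ that occurs is an irreducible character, and $L=FZ$ for a single term. Finally $F$ has degree zero, so it is a product of Stein series and a power of $T_{r,0}$. The latter is one of the $z_{ij}$ in a larger window.
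\end{proof}

\subsection{Weyl group types of half-blocks}
Let $\mathcal S\subset\widetilde\R$ be generated by the $x_{a,b}$ with $a\in\Z$. It contains the half-blocks of \cite[Section 4]{TWZ}. It is the polynomial ring in the entries of the matrices $x^+=(x^+_{a,b})_{a\geq0,b>0}$ and $x^-=(x^-_{a,b})_{a,b>0}$. The Cauchy formula for these two matrices gives $\mathcal S=\bigoplus\mathcal S_{\alpha,\beta}$, indexed by pairs of partitions. The \emph{types} of $f\in\mathcal S$ are the pairs for which $f$ has a nonzero component.

Fixing the multisets of the $|a|$ and of the $|b|$ defines a weight space of $\mathcal S$. In type $D$ we use only weight spaces in which $a=0$ occurs. A weight space is the rational Grothendieck group $e_L\mathbb Q[W]e_R$ of a Spin group at an integral infinitesimal character, where $e_L,e_R$ average over the two stabilizers. By Schur--Weyl duality, $\mathcal S_{\alpha,\beta}$ cuts out its part of $W$-type $(\alpha,\beta)$. In type $D$ the types $(\alpha,\beta)$ and $(\beta,\alpha)$ give the same $W$-module.

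Put $\kappa=1$ for odd Spin groups and $\kappa=0$ for even ones. Set
\[
\zeta_{2i-1}=\alpha_i-i+\kappa,\qquad\zeta_{2i}=\beta_i-i,\qquad b^+(\alpha,\beta)=b^-(\beta,\alpha)=\sum_i\big((2i-2)\alpha_i+(2i-1)\beta_i\big).
\]
Lusztig's invariant $\mathbf b$, the lowest degree in which a $W$-type occurs in $S(\mathfrak h)$, is $b^+$ if $\kappa=1$ and $\min(b^+,b^-)$ if $\kappa=0$. His invariant $\mathbf a$ is $b^++\sum_i(i-1)(\zeta_i^\downarrow-\zeta_i)$, where $\zeta^\downarrow$ is the decreasing rearrangement \cite[Chapter 4]{L}. Thus $\mathbf a\leq b^+$, with equality when $\zeta$ is weakly decreasing. Exchanging only $\zeta_{2j}$ and $\zeta_{2j+1}$ gives
\begin{equation}\label{abound}
\mathbf a\leq b^++\beta_j-\alpha_{j+1}+1-\kappa\qquad(j\geq1).
\end{equation}

\begin{lemma}[Barbasch--Vogan]\label{cells}
\textup{(a)} In a weight space, the sum of the components with $\mathbf a\geq k$ is spanned by the irreducibles of Gelfand--Kirillov dimension at most $2(|\Delta^+|-k)$.

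\textup{(b)} If $f$ is a nonzero representation in a weight space, then $\min\mathbf b\leq\min\mathbf a$, the minima being taken over the types of $f$.
\end{lemma}
\begin{proof}
Part (a) is the cell filtration of \cite{BV82,BV83}, translated to the walls. For (b), translate off the walls on the right, which preserves the set of $W$-types. The Bernstein--Gelfand equivalence turns $f$ into a module $\sum c_wM(w\lambda_L)$ in category $\mathcal O$. By (a), its Gelfand--Kirillov dimension is $|\Delta^+|-k$ with $k=\min\mathbf a$. This is the order of the pole at $0$ of its character along $\rho^\vee$. So $\sum c_w\langle w\lambda_L,\rho^\vee\rangle^k\neq0$, and some type of $f$ occurs in $S^k(\mathfrak h)$.
\end{proof}

The next lemma is a form of the determinantal valuations of \cite{DEP}.

\begin{lemma}\label{valuation}
Let $\ell(\alpha,\beta)=\sum(c_i^+\alpha_i+c_i^-\beta_i)$, where $(c_i^+)$ and $(c_i^-)$ are strictly increasing sequences of integers. Let $v_\ell(f)$ be the minimum of $\ell$ over the types of $f$. Then $v_\ell(ff')=v_\ell(f)+v_\ell(f')$.
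\end{lemma}
\begin{proof}
Truncate to large square matrices, and substitute $x^\pm=U^\pm\operatorname{diag}(t^{c^\pm_i})V^\pm$ with $U^\pm,V^\pm$ generic. A nonzero element of $\mathcal S_{\alpha,\beta}$ acquires order exactly $\ell(\alpha,\beta)$ in $t$, contributed by the highest weight line. Its lowest coefficient has multidegree $(\alpha,\beta)$ in the columns of $U^+$ and $U^-$. So different types cannot cancel, and $v_\ell$ is the order in $t$.
\end{proof}

\begin{lemma}\label{minors}
Let $\gamma=\det(x_{a,b})_{a\in I,b\in J}$, where $I\subset\Z$ and $J\subset\frac12+\Z$ are segments of length $m$. Every type of $\gamma$ has the form $((1^p),(1^{m-p}))$. The value $p=\lceil m/2\rceil$ occurs. If $m=2j$ and $J\neq-J$, then $p=j+1$ also occurs. Moreover,
\begin{equation}\label{stein}
[2j,\tfrac12,\tfrac14]=\pm\sD_j\sB_j,\qquad[2j+1,-\tfrac12,\tfrac14]=\pm\sD_{j+1}\sB_j.
\end{equation}
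\end{lemma}
\begin{proof}
Write $x_{a,b}=\frac12(x^+_{|a|,|b|}+\sgn(ab)x^-_{|a|,|b|})$ and use Laplace expansion. Put $w_I=\bigwedge_{a\in I}(e^+_{|a|}+\sgn(a)e^-_{|a|})$ in formal basis vectors $e^\pm$, and let $w_I^{(p)}$ be its part of degree $p$ in the $e^+$. The part of $\gamma$ of degree $p$ in $x^+$ is
\[
2^{-m}w_I^{(p)}\otimes w_J^{(p)}\in\mathcal S_{(1^p),(1^{m-p})}.
\]
A pair $\{a,-a\}$ contributes $\pm2e_a^+\wedge e_a^-$ to $w_I$, and $0$ contributes $e_0^+$. So if $I$ contains $k$ such pairs, then $w_I^{(p)}\neq0$ exactly for $k\leq p\leq m-k$, except that $p=k$ is excluded when $0\in I$. The same holds for $J$. This gives the assertions on $p$. In both cases of \eqref{stein} only one $p$ survives, and the powers of $2$ multiply to $\frac12$.
\end{proof}

Let $\dd$ be liftable. Then $g(\dd)$ is a highest weight vector of a single $\mathcal S_{\alpha,\beta}$. The columns of $\alpha$ and $\beta$ are the indices of its factors $\sD_r$ and $\sB_r$ respectively. For even $k>0$, let $\varepsilon(k)$ be the number of parts $d>k$ with $d\equiv3$, minus the number with $d\equiv1\pmod4$. Then
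\begin{equation}\label{eps}
\alpha_i-\beta_i=\varepsilon(4i-2),\qquad\alpha_{i+1}-\beta_i=\varepsilon(4i),\qquad-\kappa\leq\varepsilon(k)\leq2-\kappa.
\end{equation}
The bounds hold because a complete pair contributes $0$. The upper bound is attained exactly when $k$ lies inside a reversed pair.

The following lemma is equivalent to the main theorem of \cite{TWZ}. We include a short proof.

\begin{lemma}\label{special}
If $\dd$ is liftable and has no reversed pair, then $g(\dd)g(\dd)^h$ is irreducible and unitary.
\end{lemma}
\begin{proof}
We may assume $g=g(\dd)\neq1$. By \eqref{eps}, $\zeta$ is weakly decreasing, so $\mathbf a(\alpha,\beta)=b^+(\alpha,\beta)$. Suppose $\mathcal S_{\alpha',\beta'}$ meets the weight space of $g$. Count the variables in a monomial with $|a|\leq i$, and those with $|b|<i$. These counts show that each partial sum of $(\alpha_1',\beta_1',\alpha_2',\dots)$ is at least the corresponding partial sum of $(\alpha_1,\beta_1,\alpha_2,\dots)$. Hence
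\[
\mathbf a(\alpha',\beta')\leq b^+(\alpha',\beta')<b^+(\alpha,\beta)\qquad\text{unless }(\alpha',\beta')=(\alpha,\beta).
\]
In $\mathcal S_{\alpha,\beta}$ itself, equality in all these counts forces the highest weight line. By Lemma \ref{cells}(a), $g$ is a multiple of an irreducible character.

Exactly one monomial of $g$ has all $|a-b|=\frac12$. It is the product of the diagonal entries $x_{i,i-1/2}$ of the $\sB_r$ and $x_{i-1,i-1/2}$ of the $\sD_r$, and its coefficient is $1$. So $g$ is irreducible with this leading monomial. By \eqref{classes}, $gg^h$ is the representation $\widetilde\pi(\mathcal O')$ of \cite[Theorem 3.9]{TWZ}. It is unitary by \cite[Theorem 3.1]{Br} and \cite[Section 7]{B17}; see also \cite{WZ}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{final}
We work in $\widetilde\R$ until the last step. Since this ring is a domain, Propositions \ref{liftgl}, \ref{liftunip} and \ref{liftz} give (a). When the lift is nonzero they give
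\begin{equation}\label{product}
\Lift\pi=\pm c(\dd)\,\widetilde\tau\,gg^h,\qquad g=g(\dd),
\end{equation}
where $\widetilde\tau$ is a unitary product.

A character in $\widetilde\tau$ has its indices in $\frac12\Z$ exactly when $s=\pm\frac14$. These characters form Stein series $\gamma_i\gamma_i^h$ with $\gamma_i\in\mathcal S$; let $m_i$ be the size of $\gamma_i$. By the same propositions, they arise exactly from the factors $[2m_i,\mu,0]$ of $\tau$ with $\mu$ odd. The column set of $\gamma_i$ is symmetric exactly when $m_i=2j$ and $\mu=\pm1$, and then $\gamma_i=\pm\sD_j\sB_j$.

The product $\tau_0$ of the other characters in $\widetilde\tau$ is irreducible, by \eqref{classes} and Section \ref{gl}. Write $f=g\prod_i\gamma_i=\sum_kc_kL_k$, with distinct irreducibles $L_k$ and $c_k\neq0$. By \eqref{classes},
\begin{equation}\label{square}
\widetilde\tau\,gg^h=\tau_0ff^h=\sum_{k,l}c_kc_l\,\tau_0L_kL_l^h
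\end{equation}
is a decomposition into distinct irreducibles. Only the terms with $k=l$ are Hermitian.

\smallskip
\emph{Suppose that \textup{(U)} holds.} A reversed pair $(4a-1,4b+1)$ contributes $\sD_a\sB_b$ to $g$. By (U), the $\gamma_i$ include $\pm\sD_j\sB_j$ for each $b<j<a$. Different pairs require different values of $j$. Now
\[
\sD_a\sB_b\prod_{j=b+1}^{a-1}\sD_j\sB_j=\prod_{j=b}^{a-1}\sD_{j+1}\sB_j.
\]
By \eqref{stein}, each factor on the right forms a Stein series with its Hermitian dual. So \eqref{square} is the character of a representation $\Pi$ induced from a unitary product and $\widetilde\pi(\dd^\circ)$. It is unitary by Lemma \ref{special}. All its constituents are therefore Hermitian, so there is only one $L_k$. The leading monomial of $\Pi$ has coefficient $1$, so $\Pi$ is irreducible.

\smallskip
\emph{Suppose that \textup{(U)} fails at $j$.} Let $(\alpha,\beta)$ be the type of $g$, and put $b_0=b^+(\alpha,\beta)+\sum_i\binom{m_i}2$. The coefficients of each of $b^+$ and $b^-$ are the numbers $0,1,2,\dots$, each used once. So $v_{b^\pm}(\gamma_i)\geq\binom{m_i}2$ by Lemma \ref{minors}. If $\kappa=0$, then \eqref{eps} gives $|\alpha|\geq|\beta|$, so that $b^-(\alpha,\beta)\geq b^+(\alpha,\beta)$. By Lemma \ref{valuation}, every type of $f$ has $\mathbf b\geq b_0$.

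Now let $\ell$ be the linear form $b^++\beta_j-\alpha_{j+1}$. It is obtained from $b^+$ by exchanging the coefficients $2j-1$ and $2j$, so Lemma \ref{valuation} applies to it. Its value on $((1^p),(1^{m-p}))$ is $\binom m2$ if $m\neq2j$ and $p=\lceil m/2\rceil$, and also if $m=2j$ and $p=j+1$. No $\gamma_i$ of size $2j$ has a symmetric column set. So Lemma \ref{minors} gives $v_\ell(\gamma_i)\leq\binom{m_i}2$ for every $i$. By \eqref{eps}, $\alpha_{j+1}-\beta_j=2-\kappa$, and therefore
\[
v_\ell(f)\leq b_0-2+\kappa.
\]
By \eqref{abound}, some type of $f$ has $\mathbf a\leq b_0-1$. Lemma \ref{cells}(b) shows that neither $f$ nor $-f$ is a representation. So the $c_k$ take both signs, and \eqref{square} gives (c).

\smallskip
\emph{The outer automorphism.} It remains, in type $D$, to pass from $\widetilde\R$ to the Grothendieck group. If $\dd\neq\emptyset$, the parameter of $\pi$ has a coordinate $(0,0)$. So $\pi$ and $\Lift\pi$ are invariant under the outer automorphism. An invariant virtual representation is determined by its image in $\widetilde\R$. The factor $c(\dd)=2$ in \eqref{product} thus becomes the sum of a virtual representation and its outer twist, and all assertions follow.

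If $\dd=\emptyset$, then $\pi$ or $\pi^\vee$ is induced from unitary characters and an irreducible $\pi'$ with no integer coordinate. Proposition \ref{liftgl} holds in the Grothendieck group of the general linear group. All constituents of $\Lift\pi'$ have the same infinitesimal character, and it has no zero coordinate. So no two of them are outer conjugate, and no cancellation occurs on passing to $\widetilde\R$. The image of $\Lift\pi'$ is zero or a unitary product up to sign. Hence $\Lift\pi$ is zero or a representation up to sign, and its image determines it up to outer conjugation. This completes the proof. \qed

\end{document}
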